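\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Diagonal forms over fields of power series]
{On the number of variables of the anisotropic diagonal forms over a field of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E76, 12J10, 13J15, 14G05}

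\begin{abstract}
For a field $K$, let $u_d(K)$ be the largest number of variables of an anisotropic diagonal form of degree $d$ over $K$.
We prove that $u_d(K)=d^n+O(d^{n-1})$ when $K$ is the fraction field of $\mathbb{C}[[x_1,\ldots,x_n]]$, so that Lang's bound holds asymptotically for diagonal forms in every dimension.
This follows from a bound for function fields over excellent henselian local domains in which $d$ is invertible.
A bound with optimal leading term for $p$-adic function fields in any number of variables is also deduced.
\end{abstract}

\maketitle

\section{Introduction}
A field is called $C_i$ if every form of degree $d$ in more than $d^i$ variables over it has a non-trivial zero.
If $k$ is $C_i$, its extensions of transcendence degree $n$ are $C_{i+n}$ (see \cite{Lang,Nagata}), and $k((x))$ is $C_{i+1}$ (see \cite{Greenberg}).
It is a long-standing question whether the fraction field $\mathbb{C}((x_1,\ldots,x_n))$ of the power series ring is $C_n$ when $n\geq 2$ (cf. \cite{CDLR,CTOP}).
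Write $u_d(K)$ for the supremum of the number of variables of the anisotropic diagonal forms $\sum a_iX_i^d$ over $K$.
For diagonal forms, the question asks whether $u_d(\mathbb{C}((x_1,\ldots,x_n)))=d^n$.

Choi, Dai, Lam and Reznick proved this for $n=2$ by Weierstrass preparation (\S 5 of \cite{CDLR}). For $n\geq 3$ their reduction leads to forms which are no longer diagonal, and we have found no bound polynomial in $d$ in the literature.
Here we determine the asymptotic behaviour of $u_d$ for every $n$.
The method also applies to function fields over $\mathbb{Q}_p$, and does not use resolution of singularities.
Earlier work on these fields deals mostly with quadratic forms: see \cite{Hu} for power series in two variables and a conjecture in $n$ variables, \cite{HHK,BDM} for curves over valued fields, and \cite{Leep} for $p$-adic varieties.
In higher degree, Pumpl\"un studied iterated Laurent series fields and $p$-adic curves in \cite{Pum1,Pum2}.

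Section 2 contains facts about valuations and cones, and a lemma for gluing zeros.
Let $R$ be an excellent henselian local domain of positive dimension with residue field $k$, and let $K$ be a finitely generated extension of its fraction field. Put $n=\dim R+\trdeg(K/\Frac R)$ and assume that $d$ is invertible in $k$.
In section 3 we find small subforms of a given diagonal form which have approximate zeros on a prescribed set of valuations of $K$ (Theorem \ref{local}).
In section 4 we assemble these into an exact zero.
The outcome (Theorem \ref{main}) is that if $u_d(L)\leq A\,d^{\,t}$ for all finitely generated extensions $L/k$ of transcendence degree $t<n$, then
\begin{equation}\label{intro_bound}
u_d(K)\leq A\prod_{j=1}^{n}\bigl(d+(2j)^{j+1}\bigr).
\end{equation}
In particular (Corollary \ref{series}),
\[
\lim_{d\rightarrow\infty}\frac{u_d(\mathbb{C}((x_1,\ldots,x_n)))}{d^n}=1 .
\]
For a function field in $t$ variables over $\mathbb{Q}_p$ and $d$ prime to $p$, we obtain $u_d\leq d^{\,t+2}+O(d^{\,t+1})$ uniformly in $p$ (Corollary \ref{padic}).
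We do not remove the lower order terms in (\ref{intro_bound}), and we do not prove the $C_n$ property for arbitrary forms.

\section{Preliminaries}
We fix an excellent henselian local domain $(R,\m)$ of positive dimension, with residue field $k$, and an integer $d\geq 2$ invertible in $R$.
We also fix a finitely generated extension $K$ of $\Frac R$ and a form
\[
F=\sum_{i\in I}a_iX_i^d,\qquad a_i\in K^*,
\]
and we put $F'(y;z)=d\sum a_iy_i^{d-1}z_i$.
A vector indexed by a subset $S\subset I$ is extended by zero to $I$.
A vector over a ring is \emph{unimodular} if its coordinates generate the unit ideal.
The number of elements of $S$ is written $\sharp S$.

\subsection{Fields over a local ring}
An \emph{$R$-field} is a finitely generated extension $L$ of $\kappa(\p)=\Frac(R/\p)$, for some prime $\p$ of $R$. Its \emph{dimension} is
\[
\delta(L)=\dim R/\p+\trdeg(L/\kappa(\p)).
\]
We put $n=\delta(K)\geq 1$. The following standard facts will be used.
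\begin{itemize}
\item[(F1)] If $\mathfrak q\subsetneq\mathfrak q'$ are primes of a finitely generated $R$-algebra, then $\delta(\kappa(\mathfrak q'))<\delta(\kappa(\mathfrak q))$. This follows from the dimension inequality (Theorem 15.5 of \cite{Mat}).
\item[(F2)] If a valuation ring of $K$ contains $R$ and has rational rank at least $j$, then every $R$-field contained in its residue field has dimension at most $n-j$. This follows from Abhyankar's inequality (see \cite{Abh}).
\item[(F3)] A noetherian local domain which is not a field is dominated by a discrete valuation ring of any given finitely generated extension of its fraction field (Tag 00PH of \cite{Stacks}). Hence an element of a finitely generated extension of the fraction field of a noetherian domain $D$ is integral over $D$ if it lies in all the discrete valuation rings of that extension containing $D$.
\end{itemize}
In the induction on $n$, we will be given a real number $U\geq 1$ such that
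\begin{equation}\label{hyp}
u_d(L)\leq U\,d^{\,\delta(L)}\quad\mbox{for every $R$-field $L$ with }\delta(L)<n.
\end{equation}
We then put $G_f=2(f+1)Ud^f$ for $f\geq -1$, so that $G_{-1}=0$ and $G_f=2Ud^f+dG_{f-1}$.

\subsection{Monomials and cones}
Fix a non-zero $\pi\in\m$. Choose $\varphi_1,\ldots,\varphi_r\in K^*$ which generate $K$ over $\Frac R$ and include $\pi$ and all the $a_i$.
For $m\in\Z^r$, write $\varphi^m=\prod\varphi_j^{m_j}$, and let $B\subset K$ be the $R$-algebra generated by these \emph{monomials}. Its fraction field is $K$.

Let $\V$ be the set of real valuations of $K$ which are non-negative on $R$, the trivial one included.
For $v\in\V$, put $w_v=(v(\varphi_1),\ldots,v(\varphi_r))\in\RR^r$. Then $v(\varphi^m)=\langle m,w_v\rangle$ for the standard scalar product, whose norm we denote by $\|\cdot\|$.
For each $x\in B$ there is a constant $a$ with $v(x)\geq -a\|w_v\|$ for all $v\in\V$.

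A subset $S\subset I$ is \emph{admissible} on a set $\Omega\subset\RR^r$ if there is a constant $a$ with the following property: for every $P>0$ there are $y,z\in B^S$ such that
\begin{equation}\label{admissible}
v(y_i),\ v(z_i)\geq -a\|w_v\|,\qquad v(F(y)),\ v(F'(y;z)-1)\geq P\|w_v\|
\end{equation}
for all $i\in S$ and all $v\in\V$ with $w_v\in\Omega$. It is essential that $a$ does not depend on $P$.

If $\tau\subset\RR^r$ is a rational polyhedral cone, write $\tau^\circ$ for its relative interior and $M_\tau=\Z^r\cap\tau^\perp$.
Let $C_\tau\subset B$ be the $R$-algebra generated by the $\varphi^m$ with $m$ non-negative on $\tau$. It is finitely generated by Gordan's lemma.
Let $\cc_\tau\subset C_\tau$ be the ideal generated by the $\varphi^m$ with $m$ positive on $\tau^\circ$.
Then $C_\tau/\cc_\tau$ is a quotient, possibly zero, of the group ring $R[M_\tau]$.
We call $\tau$ \emph{good} if the residue field at every prime of $C_\tau/\cc_\tau$ has dimension at most $n-\dim\tau$.

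The next lemma is a variant of results of Bieri and Groves \cite{BG} and Tevelev \cite{Tev}. We prove it by the compactness of spaces of orderings (cf. \cite{Sikora}).

\begin{lem}\label{fan}
There is a finite rational simplicial fan $\Sigma$ in $\RR^r$ whose cones are good and of dimension at most $n$, and whose support $|\Sigma|$ contains $w_v$ for all $v\in\V$.
\end{lem}

\begin{proof}
Notice first that if $\tau$ is good and $\tau_1^\circ\subset\tau^\circ$, then $\tau_1$ is good.
Indeed, $C_\tau\subset C_{\tau_1}$ and $\cc_\tau\subset\cc_{\tau_1}$, and $M_{\tau_1}/M_\tau$ is free of rank $\dim\tau-\dim\tau_1$.
So each residue field of $C_{\tau_1}/\cc_{\tau_1}$ is generated by that many elements over a residue field of $C_\tau/\cc_\tau$.

Let $\mathcal P$ be the set of maps $\sigma:\Z^r\rightarrow\{-1,0,1\}$ such that $\sigma(-m)=-\sigma(m)$, and $\sigma(m+m')=\max\{\sigma(m),\sigma(m')\}$ whenever $\sigma(m),\sigma(m')\geq 0$.
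It is compact for the product topology.
Fix $\sigma\in\mathcal P$. Then $M_\sigma=\sigma^{-1}(0)$ is a saturated subgroup of $\Z^r$.
For a finite set $E\subset\Z^r$ containing a basis of $M_\sigma$, the set
\[
\{w\in\RR^r\mid \operatorname{sign}\langle m,w\rangle=\sigma(m)\mbox{ for all }m\in E\}
\]
is non-empty by Farkas' lemma. It is the relative interior of a rational cone $\tau_E$, and $M_{\tau_E}=M_\sigma$.

As $E$ grows, so do $C_{\tau_E}$ and $\cc_{\tau_E}$. Write $C$ and $\cc$ for their unions.
Since $R[M_\sigma]$ is noetherian, there is some $E$ with $C_{\tau_E}/\cc_{\tau_E}=C/\cc$.
Let $\mathfrak q\supset\cc$ be a prime of $C$ and take a valuation ring of $K$ dominating $C_{\mathfrak q}$.
A monomial $\varphi^m$ is a unit of this ring only if $m\in M_\sigma$. Thus its value group contains $\Z^r/M_\sigma$, which has rank $\dim\tau_E$.
By (F2), $\tau_E$ is good.

The maps agreeing with $\sigma$ on this set $E$ form a neighbourhood of $\sigma$, and finitely many such neighbourhoods cover $\mathcal P$.
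Every $w\in\RR^r$ defines an element $m\mapsto\operatorname{sign}\langle m,w\rangle$ of $\mathcal P$. Hence the relative interiors of finitely many good cones cover $\RR^r$.
Take a complete rational simplicial fan refining the arrangement of all the hyperplanes $m^\perp$ used to define them. Its cones are good by the first paragraph.
If $w_v\in\tau^\circ$, then $v$ is non-negative on $C_\tau$ and positive on $\cc_\tau$. So $C_\tau/\cc_\tau\neq 0$, which forces $\dim\tau\leq n$.
The cones of dimension at most $n$ form the desired fan.
\end{proof}

We fix such a fan $\Sigma$.

\subsection{Some technical results}
Let $O\subset K$ be a subring and let $s\in O$ be non-zero, with $B\subset O[1/s]$. Write $\widehat O$ for the $s$-adic completion of $O$.
We say that $S\subset I$ is \emph{$s$-isotropic} over $O$ if $F$ has a unimodular zero in $(\widehat O[1/s])^S$.
If $s$ is a unit of $O$, then $\widehat O=0$ and the empty set is $s$-isotropic.

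\begin{lem}\label{truncate}
If $S$ is $s$-isotropic over $O$, there is an integer $a\geq0$ such that for every integer $P>0$ there are $y,z\in(s^{-a}O)^S$ with $F(y)$ and $F'(y;z)-1$ in $s^PO$.
\end{lem}

\begin{proof}
Let $\hat y$ be a unimodular zero. Since $d$ and the $a_i$ are units, there is a vector $\hat z$ over $\widehat O[1/s]$ with $F'(\hat y;\hat z)=1$.
Choose $a$ so that $s^a\hat y$ and $s^a\hat z$ have coordinates in $\widehat O$.
Now $s$ is not a zero divisor in $\widehat O$, and $\widehat O/s^j\widehat O=O/s^jO$ for all $j$. It is therefore enough to approximate these coordinates closely by elements of $O$.
\end{proof}

The following lemma glues zeros along a Laurent covering in the sense of \cite{Tate}.
Unlike the patching of \cite{HHK}, it uses no group action. Instead it uses $d+1$ disjoint sets of variables.

\begin{lem}\label{glue}
Let $\xi\in O[1/s]$ be non-zero and let $S_0,\ldots,S_d\subset I$ be pairwise disjoint.
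Assume that $S_0,\ldots,S_{d-1}$ are $s$-isotropic over $O[\xi]$ and that $S_d$ is $s$-isotropic over $O[1/\xi]$.
Then $S=S_0\cup\cdots\cup S_d$ is $s$-isotropic over $O$.
\end{lem}

\begin{proof}
Take $a$ as in \ref{truncate} for all the $S_l$, and large enough that $a_i\in s^{-a}O$ for all $i$.
Put $b=(d+1)a+1$ and $P=b+1$, and let $y^l,z^l$ be the vectors given by \ref{truncate} for $S_l$.
The coordinates of $s^ay^l$ and $s^az^l$, and the elements $s^{-P}F(y^l)$ and $s^{-P}(F'(y^l;z^l)-1)$, are polynomials over $O$ in $\xi$ if $l<d$, and in $1/\xi$ if $l=d$.
Let $c\geq 1$ bound their degrees. Put $M=2c$, $N=dM$ and $O_j=O+O\xi+\cdots+O\xi^j$.

The vector $y=\sum_{l=0}^d\xi^{lM}y^l$ has coordinates in $s^{-a}O_N$. As the $S_l$ are disjoint,
\[
F(y)=\sum_l\xi^{dlM}F(y^l)\in s^PO_{dN}.
\]
Let $0\leq j\leq N-c$ if $l<d$, and $c\leq j\leq N$ if $l=d$. Then $\xi^jz^l$ has coordinates in $s^{-a}O_N$ and
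\[
F'(y;\xi^jz^l)\equiv\xi^{(d-1)lM+j}\pmod{s^PO_{dN}}.
\]
Since $N-c=(d-1)M+c$, the exponents obtained with $l<d$ are all the integers from $0$ to $(d-1)N+c$. Those obtained with $l=d$ go from $(d-1)N+c$ to $dN$.
So for $0\leq j\leq dN$ there is $\zeta_j\in(s^{-a}O_N)^S$ with $F'(y;\zeta_j)\equiv\xi^j$ modulo $s^PO_{dN}$.

Take indeterminates $t=(t_0,\ldots,t_{dN})$. Then
\begin{equation}\label{laurent}
F\Bigl(y+s^b\sum_jt_j\zeta_j\Bigr)=s^b\sum_j\bigl(t_j+sE_j(t)\bigr)\xi^j
\end{equation}
for some $E_j\in O[t]$, because the terms of degree at least two in $t$ have coefficients in $s^{2b-(d+1)a}O_{dN}=s^{b+1}O_{dN}$.
By Hensel's lemma, the system $t_j+sE_j(t)=0$ has a solution over $\widehat O$, at which its jacobian matrix is invertible.
This gives a zero $\hat y$ of $F$ over $\widehat O[1/s]$.
Differentiate (\ref{laurent}) in the direction which the jacobian matrix sends to $(1,0,\ldots,0)$. We obtain $\hat z$ with $F'(\hat y;\hat z)=1$, so $\hat y$ is unimodular.
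\end{proof}

For $e\geq 0$, put $l_e=e(d-1)+1$, and let $\Lambda_e$ be the set of $\mu\in\Z_{\geq0}^{e+1}$ whose coordinates add up to $l_e$. For $e<n$,
\begin{equation}\label{count}
\sharp\Lambda_e=\binom{ed+1}{e}\leq(nd)^e.
\end{equation}
The last lemma of this section is a monomial substitute, valid in every characteristic, for the result of \cite{FOS} on ideals generated by $(d-1)$-th powers.

\begin{lem}\label{powers}
Let $Q$ be a finitely generated graded module over $k[\theta_0,\ldots,\theta_e]$, where every $\theta_j$ has degree $q>0$, and let $b\in\Z$.
If $N=ql_eM$ and the integer $M$ is large enough, then
\[
Q_{dN-b}=\sum_{\mu\in\Lambda_e}(\theta^{M\mu})^{d-1}Q_{N-b}.
\]
\end{lem}

\begin{proof}
The space $Q_{dN-b}$ is spanned by products $\theta^\nu g$, where $g$ belongs to a fixed finite set of homogeneous generators and $\sum\nu_j=dl_eM+O(1)$. For large $M$,
\[
\sum_{j=0}^e\Bigl\lfloor\frac{\nu_j}{(d-1)M}\Bigr\rfloor>\frac{\sum\nu_j}{(d-1)M}-(e+1)=l_e-1+\frac{1}{d-1}+O(1/M)>l_e-1 .
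\]
Hence there is some $\mu\in\Lambda_e$ with $(d-1)M\mu_j\leq\nu_j$ for all $j$.
\end{proof}

\section{Approximate zeros on prescribed sets of valuations}

\begin{thm}\label{local}
Assume (\ref{hyp}). Let $\tau\in\Sigma$ be a non-zero cone, let $\Gamma\subset\tau^\circ$ be compact and non-empty, and put $f=n-\dim\tau$.
Every subset of $I$ with at least $Ud^n+G_f$ elements contains a set $S$ with $\sharp S\leq G_f$ which is admissible on an open cone containing $\Gamma$.
\end{thm}

Fix a monomial $s=\varphi^{m_0}$ with $m_0$ positive on $\tau^\circ$, so that $s\in C_\tau$.
The hypothesis (\ref{hyp}) gives a zero at the generic points of $C_\tau/\cc_\tau$, but this zero degenerates along a closed subset.
On that subset the dimension is smaller, so zeros there need about $d$ times fewer variables. We can thus afford the $d$ of them required by \ref{glue}.
The next lemma carries out this induction.

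\begin{lem}\label{strata}
Assume (\ref{hyp}) and let $-1\leq f\leq n-\dim\tau$. Let $J\subset C_\tau$ be an ideal such that all residue fields of $C_\tau/J$ have dimension at most $f$.
Let $O\subset K$ be a ring with $C_\tau\subset O$, $B\subset O[1/s]$ and $J\subset sO$.
Then every $I'\subset I$ with $\sharp I'\geq Ud^n+G_f$ contains a set of at most $G_f$ elements which is $s$-isotropic over $O$.
\end{lem}

\begin{proof}
If $J=C_\tau$, then $s$ is a unit of $O$ and we take the empty set. This covers the case $f=-1$.
Assume that $J\neq C_\tau$ and use induction on $f$.

Write each $a_i$ as a monomial, and consider the class of its exponent in the group $\Z^r/(M_\tau+d\Z^r)$, which has order $d^{\dim\tau}$.
Since $\sharp I'>d^{\dim\tau}Ud^f$, there is a set $S_d\subset I'$ of $\lfloor Ud^f\rfloor+1\leq 2Ud^f$ indices with the same class.
After multiplying the form and the variables by monomials, the subform indexed by $S_d$ becomes $H=\sum_{i\in S_d}b_iX_i^d$, where the $b_i$ are units of $C_\tau$.
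This change does not affect $s$-isotropy.

Localise $C_\tau/J$ at the complement of the union of its minimal primes. The result is an artinian ring.
By (\ref{hyp}), $H$ has a non-trivial zero over each of its residue fields. These zeros are smooth, so they lift to a unimodular zero over the artinian ring.
After clearing denominators, we get $y\in C_\tau^{S_d}$ with $H(y)\in J$, such that no minimal prime of $J$ contains all the $y_i$.
By prime avoidance, there is $z\in C_\tau^{S_d}$ such that $h=H'(y;z)$ lies in no minimal prime of $J$. Put $\xi=h^3/s$.

We claim that $S_d$ is $s$-isotropic over $O'=O[1/\xi]$. We have
\[
H(y+thz)=h^2\bigl(\beta+t+t^2g(t)\bigr),\qquad \beta=H(y)/h^2,\quad g\in C_\tau[t].
\]
Here $\beta\in(s/h^2)O=(h/\xi)O\subset O'$, and $\beta^3\in(s/\xi^2)O\subset sO'$.
By Hensel's lemma, $\beta+t+t^2g(t)$ has a root in $\widehat{O'}$ at which its derivative is a unit.
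Since $h$ is a unit of $O'[1/s]$, the resulting zero of $H$ is unimodular. This proves the claim.

On the other hand, $J+(h^3)\subset sO[\xi]$, and by (F1) the residue fields of $C_\tau/(J+(h^3))$ have dimension at most $f-1$.
The set $I'\setminus S_d$ has at least $Ud^n+dG_{f-1}$ elements.
Applying the induction hypothesis $d$ times, we find in it pairwise disjoint sets $S_0,\ldots,S_{d-1}$, each with at most $G_{f-1}$ elements and $s$-isotropic over $O[\xi]$.
By \ref{glue}, $S_0\cup\cdots\cup S_d$ is $s$-isotropic over $O$. It has at most $2Ud^f+dG_{f-1}=G_f$ elements.
\end{proof}

\begin{proof}[Proof of \ref{local}]
Let $O$ be the $R$-algebra generated by the $\varphi^m$ with $m$ non-negative on $\Gamma$. It contains $C_\tau$.
As $\Gamma$ is a compact subset of $\tau^\circ$, we have $O[1/s]=B$, and some power $J$ of $\cc_\tau$ is contained in $sO$.
The cone $\tau$ is good, so \ref{strata} gives a set $S$ of the required size which is $s$-isotropic over $O$.

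Take $a$ as in \ref{truncate}, with $a_i\in s^{-a}O$ for all $i$. Put $b=(d+1)a+1$, and let $y^0,z^0$ be given by \ref{truncate} for $P=b+1$. Then
\[
\Phi(t):=s^{-b}F(y^0+s^btz^0)=t+\sum_{l=0}^dg_lt^l,\qquad g_l\in sO.
\]
The $g_l$ are $R$-linear combinations of finitely many monomials $\varphi^m$, with $m$ positive on $\Gamma$.
For small $\epsilon>0$, the open cone $\Omega$ on which $\langle m,w\rangle>\epsilon\|w\|$ for all these $m$ and for $m_0$ contains $\Gamma$.
If $w_v\in\Omega$, then $v(g_l)\geq\epsilon\|w_v\|$ and $v(s)\geq0$.

Let $D=R[g_0,\ldots,g_d]\subset B$ and $\mathfrak g=(g_0,\ldots,g_d)D$.
By successive approximation, for every $j$ there are $t,t'\in D$ such that $\Phi(t)$ and $t'\Phi'(t)-1$ belong to $\mathfrak g^j$.
Put $y=y^0+s^btz^0$ and $z=t'z^0$, so that
\[
F(y)=s^b\Phi(t),\qquad F'(y;z)=t'\Phi'(t).
\]
If $w_v\in\Omega$, then $v$ is non-negative on $D$. So the first inequalities in (\ref{admissible}) hold with a constant depending only on $y^0$ and $z^0$.
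The others hold as soon as $j\epsilon\geq P$.
\end{proof}

\section{A bound for the number of variables}

We now combine the approximate zeros attached to the different cones, by means of an algebraic partition of unity.
Until the end of the proof of \ref{universal}, we assume (\ref{hyp}) and
\begin{equation}\label{size}
\sharp I\geq Ud^{n-1}\bigl(d+(2n)^{n+1}\bigr).
\end{equation}
A cone of dimension $e+1$ will need about $d^e$ sets of about $Ud^{n-1-e}$ variables each. This is the source of the term of order $d^{n-1}$.

A \emph{label} is a triple $\gamma=(\tau,j,\mu)$, where $\tau\in\Sigma$ has dimension $e+1\geq 1$, $0\leq j\leq e$ and $\mu\in\Lambda_e$. We write $\tau=\tau(\gamma)$.
Two cones are \emph{incident} if one of them is a face of the other, equality being allowed.
The covering in the next lemma is a spherical version of the balls used with power diagrams in computational geometry (cf. \cite{Aur,CDR}).

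\begin{lem}\label{caps}
There are an integer $\rho\geq1$, a finite set $\M$ of non-zero points of $\Z^r\cap|\Sigma|$ and a set $S_\gamma\subset I$ for each label $\gamma$ such that, writing
\[
\Omega_m=\{w\in\RR^r\mid\langle m,w\rangle>\rho\|w\|\},\qquad \Omega_\tau=\bigcup_{m\in\M\cap\tau^\circ}\Omega_m,
\]
the following conditions hold:
\begin{itemize}
\item[(i)] the sets $\Omega_m$, $m\in\M$, cover $|\Sigma|\setminus\{0\}$;
\item[(ii)] if $\Omega_\tau\cap\Omega_{\tau'}\neq\emptyset$, then $\tau$ and $\tau'$ are incident;
\item[(iii)] $S_\gamma$ is admissible on $\Omega_{\tau(\gamma)}$;
\item[(iv)] if $\gamma\neq\gamma'$ and $\tau(\gamma),\tau(\gamma')$ are incident, then $S_\gamma\cap S_{\gamma'}=\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
It is enough to find rational points $m$ with $\rho=1$, and then to clear denominators.
For $\tau\neq\{0\}$, let $\Theta_\tau$ be the set of points which are strictly closer to $\tau$ than to any cone of $\Sigma$ not containing $\tau$.
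It is an open cone containing $\tau^\circ$, and $\Theta_\tau\cap\Theta_{\tau'}=\emptyset$ unless $\tau$ and $\tau'$ are incident.

We treat the cones by increasing dimension. Let $\dim\tau=e+1$, and assume that the proper faces of $\tau$, minus the origin, are already covered.
The unit vectors of $\tau$ not yet covered lie in a non-empty compact set $\Gamma\subset\tau^\circ$ of unit vectors.
We choose the sets $S_\gamma$ with $\tau(\gamma)=\tau$ one after another by \ref{local}, each time avoiding the indices already assigned to $\tau$ or to its faces.

To see that this is possible, note that by (\ref{count}) the size bounds for the sets of one cone of dimension $e+1$ add up to at most
\[
(e+1)(nd)^eG_{n-1-e}\leq 2n^{n+1}Ud^{n-1}.
\]
A cone of $\Sigma$ has fewer than $2^n$ non-zero faces, itself included.
So the number of indices to be avoided, plus $G_{n-1-e}$, never exceeds $(2n)^{n+1}Ud^{n-1}$. By (\ref{size}), enough indices remain.

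All the sets so obtained are admissible on a single open cone $\Omega$ with $\Gamma\subset\Omega\subset\Theta_\tau$.
Given $w\in\Gamma$, take $\epsilon>0$ small and then a rational point $m\in\tau^\circ$ close enough to $(1+\epsilon)w$. Then $w\in\Omega_m\subset\Omega$.
Finitely many of these sets cover $\Gamma$, and we add the corresponding points to $\M$.
\end{proof}

Put $p(w)=\max_{m\in\M}\langle m,w\rangle$. By (i) of \ref{caps} and compactness, there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{gauge}
\|w\|\leq\rho\|w\|\leq(1-\epsilon)\,p(w)\qquad\mbox{for }w\in|\Sigma|.
\end{equation}
Also, $p(w)$ is at most a constant times $\|w\|$. So, writing $p_v=p(w_v)$, we may replace $\|w_v\|$ by $p_v$ in the definition of admissible sets.
For $N\in\Z$, define the $R$-module
\[
B_N=\{x\in K\mid v(x)\geq-Np_v\mbox{ for all }v\in\V\}.
\]
These modules increase with $N$, their union contains $B$, and $B_NB_{N'}\subset B_{N+N'}$.
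Since $\pi$ is one of the $\varphi_j$, (\ref{gauge}) gives $\pi^{-1}\in B_1$. Therefore
\begin{equation}\label{shift}
B_{N-1}\subset\pi B_N .
\end{equation}
With an indeterminate $T$, consider the graded rings
\[
\A=R[\varphi^{-m}T\mid m\in\M]\ \subset\ \B=\bigoplus_{N\geq0}B_NT^N.
\]
We identify their homogeneous elements with elements of $K$ when the degree is understood.
Let $\mathfrak a_\tau\subset\A$ be the ideal generated by the $\varphi^{-m}T$ with $m\in\M\cap\tau^\circ$.
Put $X=\Proj(\A/\m\A)$, and let $X_e\subset X$ be the common zero set of the $\mathfrak a_\tau$ with $\dim\tau>e+1$. Thus $X_{n-1}=X$ and $X_{-1}=\emptyset$.

\begin{lem}\label{fibre}
\textup{(a)} $\B$ is a finite $\A$-module. \textup{(b)} $\dim X_e\leq e$ for $0\leq e<n$.
\end{lem}

\begin{proof}
(a) A discrete valuation of $K(T)$ which is non-negative on $\A$ restricts to some $v\in\V$, and its value at $T$ is at least $p_v$. So it is non-negative on $\B$.
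By (F3), $\B$ is contained in the integral closure of $\A$ in $K(T)$.
This closure is finite over $\A$, because $\A$ is excellent and the algebraic closure of $\Frac\A$ in $K(T)$ is a finite extension.

(b) Let $x\in X_e$. By (F3), the local ring of $\Proj\A$ at $x$ is dominated by the ring of some $v\in\V$. Since $v(\pi)>0$, we have $w_v\neq0$.
Let $\M_x$ be the set of $m\in\M$ such that $\varphi^{-m}T$ does not vanish at $x$.
For these $m$ we have $\langle m,w_v\rangle=p_v>\rho\|w_v\|$, so $w_v\in\Omega_m$.
By (ii) of \ref{caps}, the cones whose relative interiors meet $\M_x$ are pairwise incident. The largest one, say $\tau$, contains $\M_x$, and $\dim\tau\leq e+1$ because $x\in X_e$.

The linear form $\langle\,\cdot\,,w_v\rangle$ is constant and non-zero on $\M_x$. Hence the differences $m-m'$ of points of $\M_x$ generate a group of rank at most $e$.
The residue field of $x$ is generated over $k$ by the corresponding $\varphi^{m-m'}$, so its transcendence degree is at most $e$.
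\end{proof}

\begin{prop}\label{universal}
If (\ref{hyp}) and (\ref{size}) hold, then $F$ represents every element of $K$.
\end{prop}

\begin{proof}
We will construct a family of vectors on which $F$ agrees, modulo $\pi$, with a surjective linear map onto some $B_{N'}$. Hensel's lemma will then apply.

\vspace{2mm}
\noindent\textsc{Step 1. The approximate zeros.}
Take an integer $a\geq 0$ such that $a_i\in B_a$ for all $i$, and which serves as the constant in (\ref{admissible}) for all the $S_\gamma$, with $p_v$ in place of $\|w_v\|$. Put
\[
b=(d+1)a+1,\qquad P=b+da+1,
\]
and let $y^\gamma,z^\gamma\in B^{S_\gamma}$ be the corresponding vectors.
Choose $a'\geq0$ such that all their coordinates lie in $B_{a'}$.

\vspace{2mm}
\noindent\textsc{Step 2. The partition of unity.}
Let $\tau\in\Sigma$ have dimension $e+1$.
There are homogeneous elements $\chi_{\tau,0},\ldots,\chi_{\tau,e}\in\mathfrak a_\tau$ with the same common zeros on $X_e$ as $\mathfrak a_\tau$.
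Indeed, by homogeneous prime avoidance, each of them can be chosen non-zero at the generic points of the common zero set of the previous ones in $X_e\setminus V(\mathfrak a_\tau)$. By (b) of \ref{fibre}, that set is empty after $e+1$ steps.

Taking powers, we may assume that all the $\chi_{\tau,j}$ have the same degree $c$. They lie in $B_c$.
If $w_v\notin\Omega_\tau$, then $\langle m,w_v\rangle\leq(1-\epsilon)p_v$ for $m\in\M\cap\tau^\circ$ by (\ref{gauge}), and so $v(\chi_{\tau,j})\geq-(c-\epsilon)p_v$.
We replace all these elements by a common high power, and still write $c$ for their degree. We then have
\begin{equation}\label{cutoff}
v(\chi_{\tau,j})\geq-(c-P-a')p_v\qquad\mbox{if }w_v\notin\Omega_\tau .
\end{equation}
For $\gamma=(\tau,j,\mu)$, put $\chi_\gamma=\chi_{\tau,j}$, $Y^\gamma=\chi_\gamma y^\gamma$ and $Z^\gamma=\chi_\gamma z^\gamma$.

\vspace{2mm}
\noindent\textsc{Step 3. The error terms.}
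With indeterminates $\lambda_\gamma,\eta_\gamma$, write
\begin{equation}\label{expansion}
F\Bigl(\sum_\gamma(\lambda_\gamma Y^\gamma+\eta_\gamma Z^\gamma)\Bigr)=\sum_\gamma\chi_\gamma^d\lambda_\gamma^{d-1}\eta_\gamma+\sum_{l=0}^dE_l(\lambda,\eta),
\end{equation}
where $E_l$ is bihomogeneous of degree $d-l$ in $\lambda$ and $l$ in $\eta$.
We claim that the coefficients of $E_0$ and $E_1$ lie in $B_{dc+da-P}$, and that those of the other $E_l$ lie in $B_{dc+(d+1)a}$.

Fix $v\in\V$, and call $\gamma$ \emph{active} if $w_v\in\Omega_{\tau(\gamma)}$.
If $\gamma$ is active, the coordinates of $Y^\gamma$ and $Z^\gamma$ have value at least $-(c+a)p_v$.
If it is not, then by (\ref{cutoff}) these coordinates and $\chi_\gamma$ have value at least $-(c-P)p_v$.
This gives the claim for $l\geq2$.

Consider a monomial of $E_0$ or $E_1$ involving two different labels $\gamma,\gamma'$.
Its coefficient is a sum of products of some $a_i$ with $d$ coordinates of index $i$, where $i\in S_\gamma\cap S_{\gamma'}$.
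If such an index exists, then one of $\gamma,\gamma'$ is not active, by (ii) and (iv) of \ref{caps}. The value of the coefficient is therefore at least
\[
-\bigl(a+(d-1)(c+a)+c-P\bigr)p_v=-(dc+da-P)p_v .
\]
The remaining coefficients of $E_0$ and $E_1$ are
\[
\chi_\gamma^dF(y^\gamma)=F(Y^\gamma)\quad\mbox{and}\quad\chi_\gamma^d\bigl(F'(y^\gamma;z^\gamma)-1\bigr)=F'(Y^\gamma;Z^\gamma)-\chi_\gamma^d .
\]
The same bound follows from the left-hand sides if $\gamma$ is active, and from the right-hand sides if it is not. The claim is proved.

For an integer $N\geq b$, put $N'=dN+dc-b$. By the choice of $b$ and $P$, a coefficient of $E_l$ multiplied by $d-l$ elements of $B_N$ and $l$ elements of $B_{N-b}$ lies in $B_{N'-1}$. By (\ref{shift}), it lies in $\pi B_{N'}$.

\vspace{2mm}
\noindent\textsc{Step 4. The linear term.}
For $0\leq e<n$, choose homogeneous elements $\theta_{e,0},\ldots,\theta_{e,e}\in\A$ with no common zero on $X_e$, as in Step 2. We may assume that all of them have the same degree $q>0$.
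Let $N$ be a large integer divisible by every $ql_e$. For $\gamma=(\tau,j,\mu)$ with $\dim\tau=e+1$, put
\[
\lambda_\gamma=(\theta_{e,0}^{\mu_0}\cdots\theta_{e,e}^{\mu_e})^{N/(ql_e)}\in B_N .
\]
We claim that the $R$-linear map
\[
\mathcal L:\bigoplus_\gamma B_{N-b}\longrightarrow B_{N'},\qquad \mathcal L(\eta)=\sum_\gamma\chi_\gamma^d\lambda_\gamma^{d-1}\eta_\gamma
\]
is surjective.

For $-1\leq e<n$, let $Q^e$ be the quotient of $\B/\m\B$ by the ideal generated by the $\chi_{\tau,j}^d$ with $\dim\tau>e+1$.
It is a finite graded $\A$-module by (a) of \ref{fibre}, and it does not depend on $N$.
By descending induction on $e$, the choice of the $\chi_{\tau,j}$ shows that its support in $X$ is contained in $X_e$.
Hence $Q^{-1}$ vanishes in large degrees, and for $e\geq0$ the module $Q^e$ is finite over $k[\theta_{e,0},\ldots,\theta_{e,e}]$.

The kernel of $Q^e_{N'}\rightarrow Q^{e-1}_{N'}$ is the sum of the spaces $\chi_{\tau,j}^dQ^e_{dN-b}$ with $\dim\tau=e+1$.
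By \ref{powers}, this kernel is contained in the image of $\mathcal L$ in $Q^e_{N'}$.
By ascending induction on $e$, $\mathcal L$ maps onto every $Q^e_{N'}$, and in particular onto $Q^{n-1}_{N'}=B_{N'}/\m B_{N'}$.
Since $B_{N'}$ is a finite $R$-module, the claim follows from Nakayama's lemma.

\vspace{2mm}
\noindent\textsc{Step 5. Conclusion.}
Take generators $x_1,\ldots,x_h$ of $B_{N'}$ over $R$, and vectors $\eta^1,\ldots,\eta^h$ with $\mathcal L(\eta^j)=x_j$.
Substitute $\eta=\sum t_j\eta^j$ in (\ref{expansion}). By Step 3, the right-hand side becomes
\[
\sum_{j=1}^h\bigl(t_j+\pi\Psi_j(t)\bigr)x_j,\qquad\Psi_j\in R[t_1,\ldots,t_h].
\]
As $R$ is henselian, the system $t_j+\pi\Psi_j(t)=c_j$ has a solution in $R^h$ for any $c_1,\ldots,c_h\in R$.
Thus $F$ represents every element of $B_{N'}$. Since $N$ is arbitrarily large, $F$ represents every element of $B$.
Finally, every element of $K$ has the form $x/y^d$ with $x,y\in B$.
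\end{proof}

We can now prove the bound announced in the introduction.

\begin{thm}\label{main}
Let $R$ be an excellent henselian local domain of positive dimension with residue field $k$, and let $d\geq2$ be invertible in $k$.
Let $K$ be a finitely generated extension of $\Frac R$ and put $n=\dim R+\trdeg(K/\Frac R)$.
Assume that $u_d(L)\leq A\,d^{\,t}$ for every finitely generated extension $L/k$ of transcendence degree $t<n$. Then
\[
u_d(K)\leq A\prod_{j=1}^n\bigl(d+(2j)^{j+1}\bigr).
\]
If $k$ is a $C_i$ field, this holds with $A=d^{\,i}$.
\end{thm}

\begin{proof}
Note that $A\geq u_d(k)\geq1$. We use induction on $n$, and put
\[
U=A\prod_{j=1}^{n-1}\Bigl(1+\frac{(2j)^{j+1}}{d}\Bigr).
\]
Let $L$ be an $R$-field over a prime $\p$, with $\delta(L)<n$.
If $\p=\m$, which is the only possibility when $n=1$, then $u_d(L)\leq Ud^{\,\delta(L)}$ by assumption.
Otherwise the same inequality follows from the induction hypothesis applied to $R/\p$. So (\ref{hyp}) holds.

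Consider a diagonal form over $K$ with non-zero coefficients and more than $W=Ud^{n-1}(d+(2n)^{n+1})$ variables.
Let $\lceil W\rceil$ be the least integer not smaller than $W$.
We first assume that the form has at least $\lceil W\rceil+1$ variables, and write it as $F+a_0X_0^d$.
By \ref{universal}, $F$ represents $-a_0$, so the form is isotropic. This proves that $u_d(K)\leq\lceil W\rceil$.

The rounding can be dropped. Condition (\ref{size}) was used only in the count in \ref{caps}, and a cone has at most $2^n-1$ non-zero faces, so that count leaves at least $2n^{n+1}Ud^{n-1}\geq 1$ indices to spare.
Hence \ref{universal} holds whenever $\sharp I\geq W-1$, and the same argument gives $u_d(K)\leq W$. This is the stated bound.

For the last assertion, an extension of transcendence degree $t$ of a $C_i$ field is $C_{i+t}$ by \cite{Lang,Nagata}.
\end{proof}

The following classical example shows that the leading term cannot be improved.

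\begin{example}\label{lower}
Let $D$ be a regular local ring with regular parameters $x_1,\ldots,x_n$, and let $H$ be a diagonal form of degree $d$ over $D$ whose reduction is anisotropic.
For $\alpha\in\{0,\ldots,d-1\}^n$, take disjoint sets of variables $X_\alpha$. The form $\sum_\alpha x^\alpha H(X_\alpha)$ is anisotropic over $\Frac D$.
Indeed, for the lexicographic valuation defined by the $x_j$, its non-zero summands have values in different classes of $\Z^n/d\Z^n$.

Taking $H=X^d$ gives $u_d(\Frac D)\geq d^n$.
If the residue field is $\mathbb{F}_p$ with $p$ odd, and $d=p-1$, we may take $H=X_1^d+\cdots+X_d^d$. In particular, $u_d(\mathbb{Q}_p(x_1,\ldots,x_t))\geq d^{\,t+2}$ for $d=p-1$.
\end{example}

\begin{cor}\label{series}
Let $k$ be an algebraically closed field in which $d$ is invertible, and let $K=k((x_1,\ldots,x_n))$. Then
\[
d^n\leq u_d(K)\leq d^n+c_nd^{n-1},
\]
where $c_n$ depends only on $n$. The same bounds hold for the field of germs of meromorphic functions at the origin of $\mathbb{C}^n$.
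\end{cor}

\begin{proof}
The rings of formal and of convergent power series are regular, excellent and henselian. Apply \ref{main} with $A=1$, and \ref{lower}.
\end{proof}

\begin{cor}\label{padic}
Let $p$ be a prime not dividing $d$. Let $K$ be a finitely generated extension of $\mathbb{Q}_p$ of transcendence degree $t$, or a finite extension of $\Frac\Z_p[[x_1,\ldots,x_t]]$ or of $\mathbb{F}_p((x_0,\ldots,x_t))$. Then
\[
u_d(K)\leq d^{\,t+2}+c_{t+1}d^{\,t+1}.
\]
\end{cor}

\begin{proof}
Finite fields are $C_1$. Apply \ref{main} with $n=t+1$ and $A=d$.
\end{proof}

\begin{rem}
The constants $c_n$ have not been optimised, and for small $d$ the bound of \ref{series} is far from $d^n$.
The method cannot give $c_n=0$, since it needs many disjoint subforms with zeros at each valuation, whereas $d^n+1$ variables guarantee only one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Abh} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

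\bibitem{Aur} F. Aurenhammer, \emph{Power diagrams: properties, algorithms and applications}, SIAM J. Comput. \textbf{16} (1987), 78--96.

\bibitem{BDM} K. J. Becher, N. Daans and V. Mehmeti, \emph{The $u$-invariant of function fields in one variable}, arXiv:2502.13086.

\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem{CDR} S.-W. Cheng, T. K. Dey and E. A. Ramos, \emph{Delaunay refinement for piecewise smooth complexes}, Discrete Comput. Geom. \textbf{43} (2010), 121--166.

\bibitem{CDLR} M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. \textbf{336} (1982), 45--82.

\bibitem{CTOP} J.-L. Colliot-Th\'el\`ene, M. Ojanguren and R. Parimala, \emph{Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes}, Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 185--217.

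\bibitem{FOS} R. Fr\"oberg, G. Ottaviani and B. Shapiro, \emph{On the Waring problem for polynomial rings}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 5600--5602.

\bibitem{Greenberg} M. J. Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966), 59--64.

\bibitem{HHK} D. Harbater, J. Hartmann and D. Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

\bibitem{Hu} Y. Hu, \emph{The Pythagoras number and the $u$-invariant of Laurent series fields in several variables}, J. Algebra \textbf{426} (2015), 243--258.

\bibitem{Lang} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. (2) \textbf{55} (1952), 373--390.

\bibitem{Leep} D. B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. Reine Angew. Math. \textbf{679} (2013), 65--73.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

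\bibitem{Nagata} M. Nagata, \emph{Note on a paper of Lang concerning quasi algebraic closure}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{30} (1957), 237--241.

\bibitem{Pum1} S. Pumpl\"un, \emph{$u$-invariants for forms of higher degree}, arXiv:0705.3084.

\bibitem{Pum2} S. Pumpl\"un, \emph{Diagonal forms of higher degree over function fields of $p$-adic curves}, arXiv:1705.08159.

\bibitem{Sikora} A. S. Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. \textbf{36} (2004), 519--526.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \texttt{stacks.math.columbia.edu}.

\bibitem{Tate} J. Tate, \emph{Rigid analytic spaces}, Invent. Math. \textbf{12} (1971), 257--289.

\bibitem{Tev} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
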